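\documentclass[11pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sym}{{\rm Sym}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}

\title{Symmetric Powers of Non-representable Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matroid has symmetric powers of all degrees exactly when its Bergman fan is the variety of a tropical ideal. Every matroid which is representable over a field has this property. We show that the converse is false, and that the property is not preserved by matroid duality. Our examples are represented by commuting linear forms with coefficients in a division ring. We also show that, for quotients of rank at least three of finite non-binary projective geometries, a representation of this kind is necessary as well as sufficient for the existence of all symmetric powers.
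\end{abstract}

\section{Introduction}
Symmetric powers of matroids go back to Lov\'asz~\cite{L} and Mason~\cite{M}, and it has been known since then that they need not exist. The problem of deciding when they do exist has returned in tropical geometry. Maclagan and Rinc\'on~\cite{MR} proposed tropical ideals as an algebraic foundation for that subject, and Draisma and Rinc\'on~\cite[Question 1.1]{DR} asked which balanced polyhedral complexes are their varieties. Anderson~\cite[Theorem 1.4]{And} proved that the Bergman fan of a matroid $M$, with all weights equal to one, is such a variety if and only if $M$ has symmetric powers of all degrees.

Work on this class of matroids has mainly produced obstructions. Draisma and Rinc\'on used a theorem of Las Vergnas~\cite{LV} to exclude the direct sum of the V\'amos matroid and a three-point line. Anderson showed that the class is minor-closed, and that there are infinitely many excluded minors for having a second symmetric power. Nakajima~\cite{Nak} recently excluded the V\'amos matroid itself. Jackson and Tanigawa~\cite{JT} compared the competing axioms for a symmetric power, and settled Mason's conjecture on their equivalence. On the positive side, as far as we know, the only matroids which have been shown to have all symmetric powers are those which are representable over a field.

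Much more is known for tensor products. B\'erczi et al.~\cite{BGILPS} proved that a connected matroid has all iterated tensor products with the three-point line if and only if it is representable over a division ring. Since symmetric powers impose a commutative law as well, it is natural to expect them to characterise representability over a field. We will show that they do not, and will identify the algebraic structure that they characterise for a large family of matroids.

\subsection{Symmetric Powers and Representability}
Let $M$ be a loopless matroid on a finite set $V$. We write $\sym_k(V)$ for the set of unordered words of length $k$ with letters in $V$. Words are multiplied by concatenation, and $X\cdot Y=\{\alpha\beta:\alpha\in X,\beta\in Y\}$ for sets of words $X,Y$. We are concerned with three properties of a matroid $N$ on $\sym_k(V)$.
\begin{description}
\item[Multilinearity:] For each $\tau\in\sym_{k-1}(V)$, the map $v\mapsto\tau v$ is an isomorphism from $M$ to $N|_{\tau\cdot V}$.
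\item[SP-rank Property:] $\rank N=\binom{\rank M+k-1}{k}$.
\item[Shift Property:] Whenever $0<i<k$ and $\tau,\tau'\in\sym_i(V)$, the map $\tau\alpha\mapsto\tau'\alpha$ is an isomorphism from $N|_{\tau\cdot\sym_{k-i}(V)}$ to $N|_{\tau'\cdot\sym_{k-i}(V)}$.
\end{description}
The matroid $N$ is a {\em $k$-th symmetric power} of $M$ if it has all three properties. This is the definition used in \cite{And,JT}. We call $N$ a {\em $k$-th multilinear power} of $M$ if it has the first two. We say that $M$ {\em has all symmetric powers} if it has a $k$-th symmetric power for every $k\geq1$, and similarly for multilinear powers.

\begin{question}\label{q:main}
Which matroids have all symmetric powers? In particular, must they be representable over a field?
\end{question}

We will answer the second part of Question~\ref{q:main} in the negative with a matroid of rank six. We will answer the first part for quotients of finite non-binary projective geometries. Combining the two results gives a matroid which has all symmetric powers although its dual does not.

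The results are stated in Section~\ref{sec:commuting}. In Section~\ref{sec:tensor} we find iterated tensor products inside symmetric powers. Section~\ref{sec:example} contains the construction of our examples, and does not depend on Section~\ref{sec:tensor}. In Section~\ref{sec:lifting} we recover commuting linear forms from a represented third power, and we complete the proofs in Section~\ref{sec:proofs}.

\subsection{Notation}
We use $r_M$ and $\cl_M$ for the rank function and closure operator of $M$, and $U_3^2$ for the three-point line. Vector spaces over a division ring are left vector spaces. A matroid is {\em skew-representable} if it is representable over some division ring. In any ring we put $[a,b]=ab-ba$.

Let $\cV$ be a finite-dimensional vector space over the finite field $\F=\F_q$. A {\em quotient of $\PG(\cV)$} is a matroid on the points of the projective geometry $\PG(\cV)$ in which every flat is a subspace. We will use non-zero vectors as names for the points they span. We need the following form of the fundamental theorem of projective geometry, in which distinct points may have the same image.

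\begin{theorem}[Faure and Fr\"olicher~\cite{FF}; see also \cite{Fa}]\label{thm:FF}
Let $\cW$ be a vector space over a division ring $D$. Let $\phi$ be a map from the one-dimensional subspaces of $\cV$ to those of $\cW$ such that $\phi(c)\subseteq\phi(a)+\phi(b)$ whenever $c\subseteq a+b$. Suppose the image of $\phi$ spans a space of dimension at least three. Then there are a ring embedding $\sigma:\F\to D$ and a $\sigma$-semilinear map $f:\cV\to\cW$ with $\phi(\F v)=Df(v)$ for all $v\neq0$.
\end{theorem}

In particular, every representation of a loopless quotient of $\PG(\cV)$ of rank at least three is induced by a semilinear map. We will also use the standard uniqueness statement which accompanies this theorem.

\begin{lemma}\label{lem:prop}
Let $f,f'$ be additive maps from an abelian group to $\cW$ with $f'(v)\in Df(v)$ for all $v$. If the image of $f$ spans a space of dimension at least two, then $f'=\lambda f$ for some $\lambda\in D$.
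\end{lemma}
\begin{proof}
Write $f'(v)=\lambda_vf(v)$ when $f(v)\neq0$. If $f(u),f(v)$ are independent, then $\lambda_u=\lambda_{u+v}=\lambda_v$. If they are non-zero and dependent, compare both with an element whose image lies outside their span.
\end{proof}

\section{Commuting Representations}\label{sec:commuting}
\subsection{Commuting linear forms}
Let $D$ be a division ring. We write $D[x]=D[x_1,\dots,x_r]$ for the polynomial ring in $r$ central variables, and $D[x]_k$ for the space of forms of degree $k$. We identify $D[x]_1$ with the space $D^r$ of row vectors. A {\em commuting representation} of a rank $r$ matroid $M$ is a representation $(y_v)_{v\in V}$ of $M$ in $D[x]_1$ such that
\[
y_uy_v=y_vy_u\quad\text{in $D[x]$, for all } u,v\in V.
\]

\begin{lemma}\label{lem:construct}
If a loopless matroid $M$ has a commuting representation over $D$, then it has a $D$-representable $k$-th symmetric power for every $k\geq1$.
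\end{lemma}
\begin{proof}
For $\alpha=v_1\cdots v_k$, the product $y^\alpha=y_{v_1}\cdots y_{v_k}$ is well defined. Let $N$ be the matroid on $\sym_k(V)$ represented by these products. Since $D[x]$ is a domain, right multiplication by $y^\tau$ is an injective $D$-linear map, and it sends $y^\alpha$ to $y^{\tau\alpha}$. This gives Multilinearity and the Shift Property.

For the SP-rank Property we show that the products span $D[x]_k$. By induction on $k$, this space is spanned by the forms $x_iy^\tau$ with $\tau\in\sym_{k-1}(V)$. Each $x_i$ is a linear combination of the $y_v$, so $x_iy^\tau$ is a linear combination of the $y^{v\tau}$.
\end{proof}

The coefficients of commuting forms need not commute. The rows of a matrix $A=(a_{ji})$ commute as linear forms if and only if
\begin{equation}\label{eq:manin}
[a_{ji},a_{j'i}]=0\quad\text{and}\quad[a_{ji},a_{j'i'}]=[a_{j'i},a_{ji'}]\qquad\text{for all }i,i',j,j'.
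\end{equation}
Such matrices were introduced by Manin~\cite{Man} and are known as {\em Manin matrices}, see \cite{CFR}. If $A$ is a Manin matrix and $P,Q,R$ have central entries, then $PAQ+R$ is a Manin matrix, since $Q$ acts on the forms by a linear substitution of the variables.

\subsection{Statements of main results}
\begin{theorem}\label{thm:main}
There is a loopless matroid of rank six which has all symmetric powers and is not representable over any field.
\end{theorem}

The Bergman fan of $M$, with weights one, is the tropicalisation of an algebraic variety only if $M$ is representable over a field, see \cite{KP}. So Theorem~\ref{thm:main} and Anderson's theorem give a tropical linear space which is realised by a tropical ideal but by no classical ideal, over any field.

Our second result is a converse to Lemma~\ref{lem:construct}. No representability is assumed in its first two statements, either of $M$ or of its powers.

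\begin{theorem}\label{thm:char}
Let $M$ be a loopless quotient of a projective geometry over $\F_q$, with $q\geq3$ and $\rank M\geq3$. Then each of the following statements implies the others.
\begin{itemize}
\item[(i)] $M$ has all symmetric powers.
\item[(ii)] $M$ has all multilinear powers.
\item[(iii)] $M$ has a skew-representable third symmetric power.
\item[(iv)] $M$ has a commuting representation.
\end{itemize}
\end{theorem}

These quotients form a rich family. Every loopless matroid $M$ on $V$ is a restriction of a loopless quotient of $\PG(\F_q^V)$, namely the one with rank function $S\mapsto\min_{X\subseteq V}\{r_M(X)+\dim\langle S\cup X\rangle-|X|\}$.

One step in the proof of Theorem~\ref{thm:char} holds under a much weaker hypothesis.

\begin{theorem}\label{thm:skew}
Let $M$ be a connected matroid with a restriction isomorphic to $\PG(2,q)$ for some $q\geq2$. If $M$ has all multilinear powers, then it has a skew-representable $d$-th multilinear power for every $d\geq1$. In particular, $M$ is skew-representable.
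\end{theorem}

Representability and skew-representability are both preserved by duality. The existence of symmetric powers is not.

\begin{theorem}\label{thm:dual}
There is a connected skew-representable matroid $M$ of rank nine such that $M^*$ has all symmetric powers, but $M$ has no $k$-th symmetric power when $k$ is sufficiently large.
\end{theorem}

\section{Connection to Tensor Products}\label{sec:tensor}
We will prove Theorem~\ref{thm:skew} in this section. The main step is to show that the identity $(x+y)^q=x^q+y^q$ has a matroid counterpart in every multilinear power of $\PG(2,q)$.

\subsection{Initial words}
Let $B=\{b_1<\dots<b_r\}$ be an ordered base of a loopless matroid $M$. For $v\in V$ put $\ini(v)=b_i$, where $i$ is least such that $v\in\cl_M\{b_1,\dots,b_i\}$. The {\em initial word} of $\alpha=v_1\cdots v_k$ is $\ini(\alpha)=\ini(v_1)\cdots\ini(v_k)$. We order $\sym_k(B)$ by comparing the multiplicities of $b_r$, then those of $b_{r-1}$, and so on. Replacing a letter by a smaller letter makes a word smaller.

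Given a matroid $N$ on $\sym_k(V)$ and a word $\tau$ of length $k-j$, let $N_\tau$ be the matroid on $\sym_j(V)$ with rank function $S\mapsto r_N(\tau\cdot S)$. Parts (a), (b) and (d) of the next lemma are known, see \cite{And,JT}.

\begin{lemma}\label{lem:basic}
Let $N$ be a $k$-th multilinear power of $M$, and $B$ be an ordered base of $M$.\\
(a) $\cl_M(X_1)\cdots\cl_M(X_k)\subseteq\cl_N(X_1\cdots X_k)$ for all $X_1,\dots,X_k\subseteq V$.\\
(b) $\sym_k(B)$ is a base of $N$.\\
(c) Words with distinct initial words are independent in $N$.\\
(d) If $H$ is a hyperplane of $M$, then $H\cdot\sym_{k-1}(V)$ is a flat of $N$.\\
(e) If $1\leq j\leq k$ and $\tau\in\sym_{k-j}(V)$, then $N_\tau$ is a $j$-th multilinear power of $M$.
\end{lemma}
\begin{proof}
Part (a) follows by applying Multilinearity to one factor at a time. It shows that $\sym_k(B)$ spans $N$, and the SP-rank Property then gives (b).

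Fix $\alpha=v_1\cdots v_k$ and let $L=\{\beta:\ini(\beta)<\ini(\alpha)\}$. We claim that $\alpha\notin\cl_N(L)$. Put $B_v=\{b\in B:b\leq\ini(v)\}$. By (a), each word $u_1\cdots u_k$ is spanned by $B_{u_1}\cdots B_{u_k}$. Hence $L$ is spanned by $L\cap\sym_k(B)$, and $\ini(\alpha)\notin\cl_N(L)$ by (b). On the other hand, $B'_v=B_v-\ini(v)+v$ spans $\ini(v)$ in $M$. So $\ini(\alpha)$ is spanned by $B'_{v_1}\cdots B'_{v_k}\subseteq L+\alpha$. This proves the claim, and (c) follows.

For (d), choose $B$ so that $b_1,\dots,b_{r-1}$ span $H$. A word has no letter in $H$ exactly when its initial word is the largest word $b_r^k$, and we can apply the claim. In (e), Multilinearity is inherited from $N$, and $\sym_j(B)$ is a base of $N_\tau$ by (a) and (c).
\end{proof}

\subsection{The Frobenius map}
For a word $\alpha$, let $\alpha^\ell$ denote the product of $\ell$ copies of $\alpha$.

\begin{lemma}\label{lem:frob}
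Suppose $M|_\Pi\cong\PG(2,q)$. Let $\ell=q^e$ with $e\geq1$, and let $N$ be an $\ell$-th multilinear power of $M$. Then $v\mapsto v^\ell$ is an isomorphism from $M|_\Pi$ to a restriction of $N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(a,b), $N|_{\sym_\ell(\Pi)}$ is a multilinear power of $M|_\Pi$, so we may assume that $V=\Pi$.

We first take $\ell=q$. Independent sets are mapped to independent sets by Lemma~\ref{lem:basic}(b). It will suffice to show that collinear triples are mapped to dependent sets. Indeed, the plane is generated from a base by repeatedly adding points on lines, so the image will then have rank three.

Regard the elements of $\Pi$ as linear forms in $x,y,z$ over $\F_q=\{a_0,\dots,a_{q-1}\}$, up to scalars, in such a way that the given triple is $x,y,x+y$. Consider the words
\[
h=\prod_{a\in\F_q}(x+y-az),\qquad m_{ij}=z^{q-i-j}\prod_{s<i}(x-a_sz)\prod_{t<j}(y-a_tz),
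\]
where $i,j\geq0$ and $i+j\leq q$. For the ordered base $z<x<y$ we have $\ini(m_{ij})=z^{q-i-j}x^iy^j$, so the words $m_{ij}$ form a base of $N$. Let $C$ be the fundamental circuit of $h$ with respect to this base.

Suppose $C$ contains a word $m_{ij}$ with $i,j<q$, and choose one with $i+j$ minimum. Let $H$ be the hyperplane of $M$ consisting of the forms which vanish at $(a_i,a_j,1)$. Then $m_{ij}$ has no letter in $H$. Every other word $m_{i'j'}$ in $C$ has $i'>i$ or $j'>j$, and hence has a letter in $H$. So does $h$. This contradicts Lemma~\ref{lem:basic}(d), and we conclude that $h\in\cl_N\{m_{q0},m_{0q}\}$. (This is a Cayley--Bacharach argument.)

Put $Z=z\cdot\sym_{q-1}(\{x,y,z\})$. By Lemma~\ref{lem:basic}(a), $Z$ spans every word which contains $z$, and
\[
m_{q0}\in\cl_N(Z+x^q),\qquad m_{0q}\in\cl_N(Z+y^q),\qquad (x+y)^q\in\cl_N(Z+h).
\]
Thus $(x+y)^q$ is spanned by $Z\cup\{x^q,y^q\}$. It is also spanned by $\sym_q(\{x,y\})$. Both sets lie in the base $\sym_q(\{x,y,z\})$, so $(x+y)^q$ is spanned by their intersection $\{x^q,y^q\}$, as required.

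Now let $e\geq2$ and $\ell'=q^{e-1}$. Let $N'$ be the matroid on $\sym_q(\Pi)$ obtained by pulling $N$ back along the injection $\alpha\mapsto\alpha^{\ell'}$. The induction hypothesis, applied to $N_{\tau^{\ell'}}$ for each $\tau\in\sym_{q-1}(\Pi)$, says that $N'$ satisfies Multilinearity. So $\sym_q(B)$ spans $N'$ for any base $B$ of $M$. It is independent in $N'$ by Lemma~\ref{lem:basic}(b) for $N$. Hence $N'$ is a $q$-th multilinear power, and the lemma follows by applying the first case to $N'$.
\end{proof}

\subsection{Iterated tensor products}
A {\em tensor product} of matroids $M_1$ and $M_2$ is a matroid on the Cartesian product of their groundsets in which each set $X_1\times X_2$ has rank $r_{M_1}(X_1)r_{M_2}(X_2)$. A matroid $M_0$ is {\em $m$-tensor-compatible with $U_3^2$} if there are matroids $M_1,\dots,M_m$ such that each $M_i$ is a tensor product of $M_{i-1}$ and $U_3^2$.

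\begin{theorem}[B\'erczi et al.~{\cite[Theorem 1.1]{BGILPS}}]\label{thm:berczi}
A connected matroid which is $m$-tensor-compatible with $U_3^2$ for all $m\geq1$ is skew-representable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Let $T=\{t_1,t_2,t_3\}$ be a collinear triple in the given plane, and fix $m\geq1$. Put $k_0=d$ and $k_i=k_{i-1}+\ell_i$, where $\ell_i$ is a power of $q$ with $\ell_i>k_{i-1}$. Let $N^m$ be a $k_m$-th multilinear power of $M$, and define $N^{i-1}=(N^i)_{t_1^{\ell_i}}$ for $i=m,\dots,1$. Each $N^i$ is a $k_i$-th multilinear power by Lemma~\ref{lem:basic}(e). Put
\[
S_0=\sym_d(V),\qquad S_i=\{\alpha t^{\ell_i}:\alpha\in S_{i-1},\,t\in T\}.
\]
The only letter of multiplicity at least $\ell_i$ in $\alpha t^{\ell_i}$ is $t$, so we may identify $S_i$ with $S_{i-1}\times T$.

We claim that $N^i|_{S_i}$ is a tensor product of $N^{i-1}|_{S_{i-1}}$ and $U_3^2$. Let $X\subseteq S_{i-1}$ and write $X_t=t^{\ell_i}\cdot X$. Given distinct $s,t\in T$, choose a base $B$ of $M$ containing both. Then $X_s$ and $X_t$ are spanned by the disjoint subsets $s^{\ell_i}\cdot\sym_{k_{i-1}}(B)$ and $t^{\ell_i}\cdot\sym_{k_{i-1}}(B)$ of a base of $N^i$. In addition, Lemma~\ref{lem:frob}, applied to $(N^i)_\alpha$ for each $\alpha\in X$, shows that $X_s\cup X_t$ spans $X\times T$. Hence
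\[
r_{N^i}(X_s)+r_{N^i}(X_t)=r_{N^i}(X_s\cup X_t)=r_{N^i}(X\times T).
\]
Since this holds for all three pairs $s,t$, each $X_t$ has the same rank as $X_{t_1}$, which is $r_{N^{i-1}}(X)$. The claim follows.

Thus $N^0$ is $m$-tensor-compatible with $U_3^2$. There are finitely many matroids on $\sym_d(V)$, so some $d$-th multilinear power $N$ has this property for infinitely many $m$, and hence for all $m$. Each restriction $N|_{\tau\cdot V}$ is connected, and any two words are linked by a sequence of changes of a single letter. So $N$ is connected, and Theorem~\ref{thm:berczi} applies.
\end{proof}

\section{A Non-representable Matroid with All Symmetric Powers}\label{sec:example}
Throughout this section $\F=\F_4=\{0,1,\omega,\omega^2\}$, and all division rings contain $\F$ in their centre. We will construct a Manin matrix whose matroid encodes the equations
\[
\xi_0+\xi_1+\xi_2=0,\qquad\xi_0^2+\xi_1^2+\xi_2^2=1.
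\]
In characteristic two these equations force $[\xi_0,\xi_1]=1$, so they have no solution in a field. The encoding of equations by matroids goes back to von Staudt. The difficulty here is to do it without violating (\ref{eq:manin}).

\subsection{Manin matrices over Weyl algebras}
Let $U$ be a finite-dimensional $\F$-space with an alternating bilinear form $\langle\cdot,\cdot\rangle$. The $\F$-algebra generated by $U$, subject to $[u,v]=\langle u,v\rangle$, has a filtration whose associated graded ring is the symmetric algebra of $U$. It is therefore a Noetherian domain and has a division ring of fractions $D(U)$, see \cite{MRob}. For $u\in U$, the element $u^2$ is central in $D(U)$, because $[u^2,v]=2\langle u,v\rangle u=0$ for all $v\in U$.

Let $A,\hat A$ be matrices of the same size, over possibly different division rings. We say that $\hat A$ {\em follows} $A$ if
\[
cAp=0\quad\Longrightarrow\quad c\hat Ap=0
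\]
for all row vectors $c$ and column vectors $p$ over $\F$. This relation passes to transposes and to corresponding submatrices. A {\em compression} is a pair $(P,Q)$ of matrices over $\F$, both of rank two, such that $P$ has two rows and $Q$ has two columns.

Our first lemma places two given combinations of entries on the diagonal of a $2\times2$ matrix. It uses new Weyl generators to absorb commutators, as in the matrices of Mukhin, Tarasov and Varchenko~\cite{MTV}, see also \cite{CFR}.

\begin{lemma}\label{lem:border}
Let $A$ be an $m\times m$ Manin matrix with entries in $U$. Let $c,d$ be non-zero row vectors and $p$ be a non-zero column vector over $\F$, such that $\gamma=dAp$ commutes with every entry of $cA$. Then there are an extension $U^+$ of the alternating space $U$, a compression $(P,Q)$, and an $(m+1)\times(m+1)$ Manin matrix
\[
A^+=\begin{pmatrix}A&u\\ v&\gamma+du\end{pmatrix}
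\]
with entries in $U^+$, with the following properties.\\
(a) The entries of $u$ commute with all elements of $U$.\\
(b) If $\hat A^+$ follows $A^+$ and has leading $m\times m$ submatrix $\hat A$, then
\[
P\hat A^+Q=\diag(c\hat Ap,\,d\hat Ap).
\]
\end{lemma}
\begin{proof}
The matrix $\Gamma=([\gamma,a_{ji}])$ has entries in $\F$, and $c\Gamma=0$ by hypothesis. The entries of the column $Ap$ commute with each other by (\ref{eq:manin}), and $\gamma$ is a combination of them, so $\Gamma p=0$. Write $\Gamma=\Gamma_1\Gamma_2$, where $\Gamma_1$ has $s=\rank\Gamma$ columns and $\Gamma_2$ has $s$ rows. Both factors have rank $s$, so $c\Gamma_1=0$ and $\Gamma_2p=0$.

Let $U^+$ be the orthogonal sum of $U$ and a space with symplectic basis $\mu_1,\dots,\mu_s,\nu_1,\dots,\nu_s$. Put
\[
u=\Gamma_1(\mu_1,\dots,\mu_s)^T,\qquad v=(\nu_1,\dots,\nu_s)\Gamma_2.
\]
Then (a) holds, $cu=0$, $vp=0$, $[u_j,u_{j'}]=0$ and $[u_j,v_i]=\Gamma_{ji}$. Let $y_j$ be the forms given by the rows of $A$, and let $w$ be the variable of the new column. The forms $y_j+u_jw$ commute with each other, and
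\[
\Big[y_j+u_jw,\ \sum_iv_ix_i+(\gamma+du)w\Big]=\sum_i\big([a_{ji},\gamma]+[u_j,v_i]\big)x_iw=0.
\]
Hence $A^+$ is a Manin matrix.

Suppose $\hat A^+=\left(\begin{smallmatrix}\hat A&\hat u\\ \hat v&\hat\gamma\end{smallmatrix}\right)$ follows $A^+$. Each of $(c,0)A^+\binom{0}{1}$, $(0,1)A^+\binom{p}{0}$ and $(d,1)A^+\binom{p}{1}$ is zero, the last because the characteristic is two. Therefore $c\hat u=0$, $\hat vp=0$ and $d\hat Ap+d\hat u+\hat\gamma=0$. This gives (b) with
\[
P=\begin{pmatrix}c&0\\ d&1\end{pmatrix},\qquad Q=\begin{pmatrix}p&0\\ 1&1\end{pmatrix}.\qedhere
\]
\end{proof}

We start our construction from the matrix
\[
A_0=\begin{pmatrix}0&a_{01}&a_{02}\\ a_{10}&0&a_{12}\\ a_{20}&a_{21}&0\end{pmatrix},
\]
whose indices are read modulo three. Its off-diagonal entries are a basis of a space $U_0$. We define the form on $U_0$ so that the two off-diagonal entries in each row have commutator $1$, and entries in different rows commute. Then $A_0$ is a Manin matrix.

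For $t\in\{0,1,2\}$ let $c_t=(1,\omega^t,\omega^{2t})$ and $p_t=(1,\omega^{-t},\omega^{-2t})^T$. For any matrix $\hat A$ with leading $3\times3$ submatrix $(\hat a_{ji})$, put
\[
\xi_t(\hat A)=c_t(\hat a_{ji})p_t=\sum_{j,i=0}^2\omega^{t(j-i)}\hat a_{ji}.
\]
Since $1+\omega+\omega^2=0$, the sum of the three elements $\xi_t(\hat A)$ is $\hat a_{00}+\hat a_{11}+\hat a_{22}$. Consequently
\begin{equation}\label{eq:squares}
\sum_{t=0}^2\xi_t(\hat A)^2=[\xi_0(\hat A),\xi_1(\hat A)]\qquad\text{whenever }\hat a_{00}=\hat a_{11}=\hat a_{22}=0.
\end{equation}

Write $\xi_t=\xi_t(A_0)$. For $j\neq i$, the other off-diagonal entry $a_{jl}$ in the row of $a_{ji}$ has $j-l\equiv i-j$, so $[\xi_t,a_{ji}]=\omega^{t(i-j)}$. This has two consequences. First,
\begin{equation}\label{eq:one}
\xi_0^2+\xi_1^2+\xi_2^2=[\xi_0,\xi_1]=\sum_{j\neq i}\omega^{j-i}=3(\omega+\omega^2)=1.
\end{equation}
Second, $\xi_t$ commutes with every entry of $c_tA_0$, since for each $i$ we have
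\[
\Big[\xi_t,\sum_{j:\,j\neq i}\omega^{tj}a_{ji}\Big]=2\omega^{ti}=0.
\]

We can therefore apply Lemma~\ref{lem:border} three times in succession, with $(c,d,p)=(c_t,c_t,p_t)$ for $t=0,1,2$. Here vectors are padded with zeros, and the hypothesis of the lemma persists because of part (a). Call the resulting $6\times6$ Manin matrix $A_1$. We then apply the lemma three more times, taking $c,d,p$ to be the unit vectors with indices $i+1,i+2,i$, for $i=0,1,2$. This is allowed because entries in different rows of $A_0$ commute. Call the resulting $9\times9$ Manin matrix $A_2$. Lemma~\ref{lem:border}(b), together with transposition and the identity $\xi_t(\hat A^T)=\xi_{-t}(\hat A)$, gives the following.

\begin{lemma}\label{lem:blocks}
(a) Let $A\in\{A_1,A_2^T\}$ and $t\in\{0,1,2\}$. There is a compression $(P,Q)$ such that $P\hat AQ=\diag(\xi_t(\hat A),\xi_t(\hat A))$ whenever $\hat A$ follows $A$.\\[1mm]
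(b) Let $j\in\{0,1,2\}$. There is a compression $(P,Q)$ such that $P\hat AQ=\diag(\hat a_{j,j+1},\hat a_{j,j+2})$ whenever $\hat A$ follows $A_2^T$, where indices are read modulo three.
\end{lemma}

\subsection{The matroids}
Let $A\in\{A_1,A_2^T\}$. Let $r$ be its order, and $D=D(U)$ be the division ring over which it was constructed. Let $\Lambda$ be the $\F$-span of $\xi_0^2,\xi_1^2,\xi_2^2$. It lies in the centre of $D$, and contains $1$ by (\ref{eq:one}). Define
\[
\cV(A)=\{cA+g:c\in\F^r,\ g\in\Lambda^r\}\subseteq D^r.
\]
This is an $\F$-space of dimension at most $4r$ which contains $\F^r$. Let $M(A)$ be the matroid on the points of $\PG(\cV(A))$ given by linear dependence over $D$. It is a loopless quotient of $\PG(\cV(A))$ of rank $r$. It is connected because it has $\PG(r-1,4)$ as a spanning restriction.

\begin{lemma}\label{lem:noncomm}
Let $\hat D$ be a division ring, and let $f:\cV(A)\to\hat D^r$ be an $\F$-linear map which represents $M(A)$ and fixes each vector of $\F^r$. Let $\hat A$ be obtained by applying $f$ to each row of $A$. Then $\hat A$ follows $A$, and $[\xi_0(\hat A),\xi_1(\hat A)]=1$.
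\end{lemma}
\begin{proof}
Let $Q$ be a matrix over $\F$ with $r$ rows. For $y,y'\in\cV(A)$, we have $yQ\in D\,y'Q$ if and only if $y$ is spanned by $y'$ and the vectors $g\in\F^r$ with $gQ=0$. Since $f$ preserves spans,
\begin{equation}\label{eq:transfer}
yQ\in D\,y'Q\quad\Longrightarrow\quad f(y)Q\in\hat D\,f(y')Q.
\end{equation}
Taking $y=cA$, $y'=0$ and $Q=p$ shows that $\hat A$ follows $A$.

For $\lambda\in\Lambda$ and $g\in\F^r$ we have $f(\lambda g)\in\hat Dg$. By Lemma~\ref{lem:prop}, there is an element $\theta(\lambda)\in\hat D$ with $f(\lambda g)=\theta(\lambda)g$ for all $g\in\F^r$. The map $\theta$ is additive, and $\theta(1)=1$.

Fix $t$, and put $\xi=\xi_t(A)$ and $\hat\xi=\xi_t(\hat A)$. Note that $\xi^2\in\Lambda$. Let $(P,Q)$ be given by Lemma~\ref{lem:blocks}(a), which applies to both $A$ and $\hat A$. Let $c,c'$ be the rows of $P$, and choose $g,g'\in\F^r$ with $gQ=(0,1)$ and $g'Q=(1,0)$. The vectors $y=cA+\xi^2g$ and $y'=c'A+g'$ belong to $\cV(A)$, and
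\[
yQ=(\xi,\xi^2),\quad y'Q=(1,\xi),\quad f(y)Q=(\hat\xi,\theta(\xi^2)),\quad f(y')Q=(1,\hat\xi).
\]
So (\ref{eq:transfer}) gives $\theta(\xi^2)=\hat\xi^2$. Summing over $t$ and using (\ref{eq:one}), we obtain $\sum_t\xi_t(\hat A)^2=\theta(1)=1$. The first three diagonal entries of $\hat A$ are zero because $\hat A$ follows $A$, and (\ref{eq:squares}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $A_1$ is a Manin matrix and $\Lambda$ is central, the elements of $\cV(A_1)$ commute as linear forms. Hence $M(A_1)$ has all symmetric powers by Lemma~\ref{lem:construct}.

Suppose $M(A_1)$ has a representation in $K^6$ for some field $K$. By Theorem~\ref{thm:FF}, we can regard $\F$ as a subfield of $K$ in such a way that the representation is induced by an $\F$-linear map $f:\cV(A_1)\to K^6$. After a change of basis in $K^6$, this map fixes $\F^6$. Lemma~\ref{lem:noncomm} now gives two elements of $K$ which do not commute, a contradiction.
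\end{proof}

\section{From Represented Powers to Commuting Forms}\label{sec:lifting}
In this section $\F=\F_q$ is any finite field, and $M$ is a loopless quotient of $\PG(\cV)$ of rank $r\geq3$. We will embed $\F$ in a division ring $D$, but may no longer assume that it is central. Linearity over $\F$ always refers to multiplication on the left.

\begin{lemma}\label{lem:lift}
Let $N$ be a $k$-th multilinear power of $M$ which is represented by one-dimensional subspaces $\Phi(\alpha)$ of a $D$-space $\cW$. Then there are an embedding of $\F$ in $D$ and a symmetric $\F$-multilinear map $\Psi:\cV^k\to\cW$ such that $\Psi(v_1,\dots,v_k)$ spans $\Phi(v_1\cdots v_k)$ for all non-zero $v_1,\dots,v_k$.
\end{lemma}
\begin{proof}
Fix a non-zero $o\in\cV$. For $0\leq m\leq k$ we construct $\Psi_m:\cV^m\to\cW$, additive in each variable, such that $\Psi_m(v_1,\dots,v_m)$ spans $\Phi(v_1\cdots v_mo^{k-m})$ when all $v_i$ are non-zero. Let $\Psi_0$ be any vector spanning $\Phi(o^k)$.

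Suppose $\Psi_m$ has been constructed and $m<k$. For non-zero $v_1,\dots,v_m$, the map $v\mapsto\Phi(v_1\cdots v_mv\,o^{k-m-1})$ represents $M$. By Theorem~\ref{thm:FF} it is induced by a semilinear map, which we scale to take the value $\Psi_m(v_1,\dots,v_m)$ at $o$. Let this map be $\Psi_{m+1}(v_1,\dots,v_m,\cdot)$. Put $\Psi_{m+1}=0$ when some $v_i$ is zero.

We must check additivity in each of the first $m$ variables. Fix non-zero values for all but one of them, and write $\psi(u,v)$ for the resulting function of this variable and the last. Then $\psi(u,v)$ spans $\Phi(\tau uv)$ for a fixed word $\tau$, and the maps $\psi(u,\cdot)$ and $\psi(\cdot,o)$ are additive.

First suppose $r_M\{u,u'\}=2$. Let $F=\cl_M\{u,u'\}$ if this flat contains $o$, and $F=\cl_M\{o\}$ otherwise. Take a non-zero $v\notin F$. Then $r_M\{o,v\}=2$ and one of $o,v$, say $b_1$, lies outside $\cl_M\{u,u'\}$. For an ordered base beginning $b_1,u,u'$, the four words of $\tau\cdot\{u,u'\}\cdot\{o,v\}$ have distinct initial words. Hence $\psi(u,v),\psi(u',v),\psi(u,o),\psi(u',o)$ are linearly independent. By Multilinearity, $\psi(u+u',v)=\lambda\psi(u,v)+\lambda'\psi(u',v)$ for some $\lambda,\lambda'\in D$, and
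\[
\psi(u+u',v+o)=\lambda\psi(u,v)+\lambda'\psi(u',v)+\psi(u,o)+\psi(u',o)
\]
is a linear combination of $\psi(u,v)+\psi(u,o)$ and $\psi(u',v)+\psi(u',o)$. This forces $\lambda=\lambda'=1$. The vectors outside the proper subspace $F$ generate $\cV$ additively, so $\psi(u+u',\cdot)=\psi(u,\cdot)+\psi(u',\cdot)$.

If $u,u'$ are non-zero and span a flat of rank one, choose $u''$ outside this flat. The first case gives
\[
\psi(u+u',\cdot)+\psi(u'',\cdot)=\psi(u+u'+u'',\cdot)=\psi(u,\cdot)+\psi(u',\cdot)+\psi(u'',\cdot),
\]
and additivity follows. This completes the construction.

Put $\Psi=\Psi_k$, and let $\psi(u,v)$ be obtained from $\Psi$ by giving non-zero values to all but two variables. For non-zero $u,v$ we have $\psi(u,v)=\epsilon(u,v)\psi(v,u)$ for some $\epsilon(u,v)\in D$. Lemma~\ref{lem:prop} shows that $\epsilon$ depends on neither $u$ nor $v$, and $\epsilon(u,u)=1$. So $\Psi$ is symmetric. Finally, for $c\in\F$, we have $\Psi(v_1,\dots,cv_k)=\sigma(c)\Psi(v_1,\dots,v_k)$, where the factor $\sigma(c)$ is independent of each variable by Lemma~\ref{lem:prop}. The map $\sigma$ is an embedding because $\Psi$ is semilinear in its last variable, and we use it to identify $\F$ with a subfield of $D$.
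\end{proof}

\begin{lemma}\label{lem:multiplier}
Suppose $\F\subseteq D$. Let $\psi:\F[x]_1\to D[x]_2$ be an $\F$-linear map with $\psi(g)\in D[x]_1\,g$ for all $g$. Then there are a linear form $f$ whose coefficients commute with $\F$, and an element $\delta\in D$, such that $\psi(x_i)=fx_i+\delta x_i^2$ for all $i$ and $\delta c^2=c\delta$ for all $c\in\F$.
\end{lemma}
\begin{proof}
Write $\psi(x_i)=\sum_l\rho_{il}x_lx_i$. We evaluate polynomials at points of $\F^r$ by substituting to the right of the coefficients. Let $i,j,l$ be distinct and $c\in\F$. The form $\psi(x_i)-c\psi(x_j)$ is a left multiple of $x_i-cx_j$, so it vanishes at every point with $x_i=c$ and $x_j=1$. Setting all other coordinates to zero, and then changing $x_l$ to $1$, we obtain
\[
\rho_{ii}c^2+\rho_{ij}c=c\rho_{ji}c+c\rho_{jj}\qquad\text{and}\qquad\rho_{il}c=c\rho_{jl}.
\]
The second equation shows that $\rho_{il}$ has the same value $f_l$ for all $i\neq l$, and that $f_l$ commutes with $\F$. With $\delta_i=\rho_{ii}-f_i$, the first equation becomes $\delta_ic^2=c\delta_j$. Taking $c=1$ shows that the $\delta_i$ have a common value $\delta$, and we put $f=\sum_lf_lx_l$.
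\end{proof}

\begin{proposition}\label{prop:forms}
Suppose $q\geq3$ and $M$ has a skew-representable third multilinear power. Let $x_1,\dots,x_r\in\cV$ be a base of $M$, and identify their $\F$-span $G$ with $\F[x]_1$. Then there are a division ring $\hat D$ with $\F$ in its centre, and an $\F$-linear map $f:\cV\to\hat D[x]_1$ which fixes $G$, represents $M$, and has pairwise commuting values.
\end{proposition}
\begin{proof}
Let $\Psi:\cV^3\to\cW$ be given by Lemma~\ref{lem:lift}. By Lemma~\ref{lem:basic}(b), we can identify the span of its values with $D[x]_3$ so that $\Psi(x_i,x_j,x_l)=x_ix_jx_l$. Then $\Psi$ is ordinary multiplication on $G^3$. By Multilinearity, $\Psi(y,g,h)\in D[x]_1\,gh$ for all $y\in\cV$ and $g,h\in G$.

Fix $y\in\cV$. For each $j$, apply Lemma~\ref{lem:multiplier} to the map $g\mapsto\Psi(y,g,x_j)/x_j$, and denote the resulting form and scalar by $f^{(j)}$ and $\delta^{(j)}$. Since $\Psi(y,x_i,x_j)=\Psi(y,x_j,x_i)$, we have
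\[
f^{(i)}-f^{(j)}=\delta^{(j)}x_i-\delta^{(i)}x_j\qquad(i\neq j).
\]
So $\delta^{(j)}$ commutes with $\F$, and hence $\delta^{(j)}(c^2-c)=0$ for all $c\in\F$. As $q\geq3$, every $\delta^{(j)}$ is zero, and the forms $f^{(j)}$ have a common value $f(y)$. Its coefficients lie in the centraliser $\hat D$ of $\F$ in $D$, which is a division ring. Thus
\[
\Psi(y,g,h)=f(y)gh\qquad(y\in\cV,\ g,h\in G).
\]
The map $f$ is $\F$-linear and fixes $G$. It represents $M$ over $D$, because $y\mapsto\Psi(y,x_1,x_1)$ does, and therefore also over $\hat D$.

To see that its values commute, fix $y'\in\cV$ and put
\[
\Delta(y)=\Psi(y,y',x_1)-f(y')f(y)x_1.
\]
Let $\cW_y$ be the $D$-span of $\Psi(y,\cV,x_1)$. It is spanned by the vectors $\Psi(y,x_i,x_1)$, so $\cW_y=D[x]_1f(y)x_1$ and $\Delta(y)\in\cW_y$. The map $\Delta$ is additive and vanishes on $G$, so it is constant on each coset $y+G$. Each coset spans $M$, and hence contains a base $B=\{b_1,\dots,b_r\}$. This gives
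\[
\Delta(y)\in\cW_{b_1}\cap\cW_{b_2}\cap\cW_{b_3}.
\]
The space $\cW_{b_i}$ is spanned by the vectors representing $x_1b_i\cdot B$. These three sets of words lie in $x_1\cdot\sym_2(B)$, which is independent by Lemma~\ref{lem:basic}(c), and no word belongs to all three. Hence $\Delta(y)=0$. The symmetry of $\Psi$ now gives $f(y')f(y)=f(y)f(y')$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}
Theorems~\ref{thm:skew} and \ref{thm:main} were proved in Sections~\ref{sec:tensor} and \ref{sec:example}. Two results remain.

\subsection{Proof of Theorem~\ref{thm:char}}
Lemma~\ref{lem:construct} shows that (iv) implies both (i) and (iii). It is clear that (i) implies (ii), and (iii) implies (iv) by Proposition~\ref{prop:forms}.

Suppose (ii) holds, and let $r=\rank M$. The restriction of $M$ to the $\F_q$-span of a base is a quotient of $\PG(r-1,q)$ of rank $r$, and so is equal to $\PG(r-1,q)$. Thus $M$ is connected and has $\PG(2,q)$ as a restriction. Theorem~\ref{thm:skew} gives a skew-representable third multilinear power of $M$, and (iv) follows from Proposition~\ref{prop:forms}. \qed

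\subsection{Proof of Theorem~\ref{thm:dual}}
Let $M=M(A_2^T)$, which is connected, of rank nine, and represented over $D=D(U)$.

We first consider $M^*$. The matroid $M$ is represented by the nine unit vectors together with the rows of a matrix $C=PA_2^T+R$, where $P$ has entries in $\F$ and $R$ has entries in $\Lambda$. A square matrix is invertible over $D$ if and only if its transpose is invertible over the opposite ring $D^{\rm op}$. Hence $M^*$ is represented over $D^{\rm op}$ by the rows of $C^T$ together with unit vectors. The matrix $C^T=A_2P^T+R^T$ is a Manin matrix, and the conditions (\ref{eq:manin}) are the same over $D$ and $D^{\rm op}$. So this representation is commuting, and $M^*$ has all symmetric powers by Lemma~\ref{lem:construct}.

Suppose, for a contradiction, that $M$ has $k$-th symmetric powers for arbitrarily large $k$. Then it has all multilinear powers by Lemma~\ref{lem:basic}(e). Apply Theorem~\ref{thm:skew}, and then Proposition~\ref{prop:forms} with the unit vectors as the base. We obtain a map $f$ which satisfies the hypotheses of Lemma~\ref{lem:noncomm} and has commuting values. That lemma gives a Manin matrix $\hat A$ which follows $A_2^T$ and has $[\xi_0(\hat A),\xi_1(\hat A)]=1$.

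The leading $3\times3$ submatrix of $\hat A$ has zero diagonal. We will reach a contradiction by showing that any two of its off-diagonal entries $\hat a_{ji},\hat a_{j'i'}$ commute.
\begin{itemize}
\item If $i=i'$, this is the first equation in (\ref{eq:manin}).
\item If $j=j'$, then Lemma~\ref{lem:blocks}(b) shows that $\diag(\hat a_{j,j+1},\hat a_{j,j+2})$ is a Manin matrix, and its diagonal entries commute by (\ref{eq:manin}).
\item Otherwise $\{j,j'\}$ and $\{i,i'\}$ are two-element subsets of $\{0,1,2\}$, and so they meet. Since $j\neq i$ and $j'\neq i'$, we have $j'=i$ or $j=i'$. One of $\hat a_{j'i},\hat a_{ji'}$ is therefore zero, and $[\hat a_{ji},\hat a_{j'i'}]=[\hat a_{j'i},\hat a_{ji'}]=0$. \qed
\end{itemize}

\section{Concluding Remarks}
\subsection{The role of the characteristic}
The division rings $D(U)$ are finite-dimensional over their centres, since the squares of their generators are central. Over such a ring, a commuting representation is closely related to an Ulrich module, see \cite{ES,KS}. The next proposition explains why our example needs inseparability. Part (b) uses the derivation argument of Ingleton~\cite{Ing}.

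\begin{proposition}\label{prop:finite}
Let $(y_v)_{v\in V}$ be a commuting representation of a loopless matroid $M$ over a division ring $D$ which has finite dimension $n$ over its centre $Z$.\\
(a) $M$ is algebraic over $Z$, and the support of its Bergman fan is the tropicalisation of a variety over $Z$.\\
(b) If $n\neq0$ in $Z$, then $M$ is representable over a field.
\end{proposition}
\begin{proof}
The forms $y_v$ generate a commutative graded domain $R$ over $Z$. Let $K$ be its field of fractions, and write $y_X=(y_v)_{v\in X}$. For each base $B$, the monomials in $y_B$ are a $D$-basis of $D[x]$. So $y_B$ is algebraically independent, and $D[x]$ is a free right $Z[y_B]$-module of rank $n$.

Let $C$ be a circuit and $v\in C$. The $D$-span of the monomials in $y_{C-v}$ is a finitely generated right $Z[y_{C-v}]$-module which contains $1$. It is stable under right multiplication by $y_v$, because $y^\alpha y_v=y_vy^\alpha$ and $y_v$ is a linear combination of $y_{C-v}$. Hence $y_v$ satisfies a monic equation over $Z[y_{C-v}]$, which we may take to be homogeneous. Thus $M$ is the algebraic matroid of the elements $y_v\in K$.

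These equations also show that every point of the tropicalisation of ${\rm Spec}\,R$, for the trivial valuation, attains its minimum on each circuit at least twice. So this tropicalisation is contained in the Bergman fan. It is a balanced fan of the same dimension \cite{MS}, and every balanced weighting of the maximal cones of a Bergman fan is constant \cite[Section 5]{AHK}. The two supports are therefore equal, which proves (a).

For each base $B$, the space $D[x]\otimes_{Z[y_B]}Z(y_B)$ is a vector space over $K$, so $[K:Z(y_B)]$ divides $n$. Under the hypothesis of (b) this extension is separable, and the differentials $dy_B$ form a basis of $\Omega_{K/Z}$. Given $v\in C$ as above, choose $B\supseteq C-v$. The minimal polynomial of $y_v$ over $Z(y_{C-v})$ remains irreducible over $Z(y_B)$, so it is separable, and $dy_v$ is spanned by $dy_{C-v}$. Hence the differentials $dy_v$ represent $M$ over $K$.
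\end{proof}

In particular, the Bergman fan of $M(A_1)$ is the tropicalisation of a variety with some constant weight, although it is not a tropicalisation with weight one over any field. We do not know the answer to the following question.

\begin{question}
Can a matroid which is not representable over any field have a commuting representation in characteristic other than two? Is every matroid with all symmetric powers algebraic?
\end{question}

\subsection{Arbitrary matroids}
We have made no attempt to minimise the number of elements in our examples, and we do not know the least rank for which Theorem~\ref{thm:main} holds. The first part of Question~\ref{q:main} also remains open outside the family covered by Theorem~\ref{thm:char}. Our proof uses a projective plane to obtain tensor products, and the whole projective geometry to obtain a multilinear map. A natural next step is to remove the first of these hypotheses.

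\begin{question}
Is every matroid with all symmetric powers skew-representable? If so, does it have a commuting representation?
\end{question}

\begin{thebibliography}{99}
\bibitem{AHK} K.~Adiprasito, J.~Huh and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. \textbf{188} (2018), 381--452.
\bibitem{And} N.~Anderson, \emph{Matroid products in tropical geometry}, Res. Math. Sci. \textbf{11} (2024); arXiv:2306.14771.
\bibitem{BGILPS} K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, C.~Padr\'o and T.~Schwarcz, \emph{Interaction between skew-representability, tensor products, extension properties, and rank inequalities}, Proc. ACM--SIAM Symposium on Discrete Algorithms, 2026; arXiv:2507.10709.
\bibitem{CFR} A.~Chervov, G.~Falqui and V.~Rubtsov, \emph{Algebraic properties of Manin matrices 1}, Adv. in Appl. Math. \textbf{43} (2009), 239--315.
\bibitem{DR} J.~Draisma and F.~Rinc\'on, \emph{Tropical ideals do not realise all Bergman fans}, Res. Math. Sci. \textbf{8} (2021); arXiv:1903.00356.
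\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.
\bibitem{Fa} C.-A.~Faure, \emph{An elementary proof of the fundamental theorem of projective geometry}, Geom. Dedicata \textbf{90} (2002), 145--151.
\bibitem{FF} C.-A.~Faure and A.~Fr\"olicher, \emph{Morphisms of projective geometries and semilinear maps}, Geom. Dedicata \textbf{53} (1994), 237--262.
\bibitem{Ing} A.~W.~Ingleton, \emph{Representation of matroids}, Combinatorial Mathematics and its Applications, Academic Press, 1971, 149--167.
\bibitem{JT} B.~Jackson and S.~Tanigawa, \emph{Symmetric powers of matroids}, arXiv:2607.06228, 2026.
\bibitem{KP} E.~Katz and S.~Payne, \emph{Realization spaces for tropical fans}, Combinatorial Aspects of Commutative Algebra and Algebraic Geometry, Abel Symp. 6, Springer, 2011, 73--88.
\bibitem{KS} M.~Kummer and E.~Shamovich, \emph{Real fibered morphisms and Ulrich sheaves}, J. Algebraic Geom. \textbf{29} (2020), 167--198.
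\bibitem{LV} M.~Las Vergnas, \emph{On products of matroids}, Discrete Math. \textbf{36} (1981), 49--55.
\bibitem{L} L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, Combinatorial Surveys, Academic Press, 1977, 45--86.
\bibitem{MR} D.~Maclagan and F.~Rinc\'on, \emph{Tropical ideals}, Compos. Math. \textbf{154} (2018), 640--670.
\bibitem{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to Tropical Geometry}, Amer. Math. Soc., 2015.
\bibitem{Man} Yu.~I.~Manin, \emph{Quantum Groups and Non-commutative Geometry}, Centre de Recherches Math\'ematiques, Montr\'eal, 1988.
\bibitem{M} J.~H.~Mason, \emph{Glueing matroids together: a study of Dilworth truncations and matroid analogues of exterior and symmetric powers}, Algebraic Methods in Graph Theory, North-Holland, 1981, 519--561.
\bibitem{MRob} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian Rings}, Amer. Math. Soc., 2001.
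\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{A generalization of the Capelli identity}, Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009.
\bibitem{Nak} Y.~Nakajima, \emph{The V\'amos matroid has no second symmetric power}, arXiv:2609.08793, 2026.
\end{thebibliography}

\end{document}
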